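\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E_{\bar\mu}}
\newcommand{\hE}{\mathbb E_{\hat\mu}}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mixing expansions from a recurrence]{Mixing expansions in infinite measure: a short proof for the periodic Sinai billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinai billiard, Lorentz process, Young tower, mixing, infinite measure, Laplace's method}
\subjclass[2020]{Primary: 37A25}

\begin{abstract}
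We give a short proof of P\`ene's expansion of every order for the correlations of the $\ZZ^2$-periodic Sinai billiard with finite horizon, under the original assumptions on the observables. From the spectral results of Young and of Sz\'asz and Varj\'u we deduce a single estimate: twisted correlations obey a scalar recurrence of order one, up to an exponentially small error. The rest is calculus. The same recurrence gives the first order mixing result in infinite horizon.
\end{abstract}
\maketitle

\section*{Introduction}

Given a transformation $T$ preserving a measure $\nu$ on a space $M$, and two observables $f,g$, consider the correlations
\[
C_n(f,g):=\int_M f\cdot g\circ T^n\,d\nu .
\]
For the Sinai billiard on the torus, $\nu$ is a probability, and the correlations of regular observables converge exponentially fast \cite{Young,Chernov}. When $\nu$ is infinite, one expects $C_n(f,g)$ to tend to $0$ slowly, and one looks for an equivalent or an expansion. For maps with neutral fixed points, see \cite{Thaler,MT}.

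For the $\ZZ^2$-periodic Sinai billiard with finite horizon, the leading term was found in \cite{P18} by refining the local limit theorem of \cite{SV1}. P\`ene \cite{P19} then proved that
\begin{equation}\label{eq:exp}
C_n(f,g)=\sum_{m=0}^{K-1}\frac{c_m(f,g)}{n^{1+m}}+o(n^{-K})
\end{equation}
for dynamically Lipschitz observables with a moment of order $2K-2$ in the cell index. The method was extended to flows in \cite{DNP} and to unbounded Birkhoff sums in \cite{FP}. Anisotropic Banach spaces give another approach for piecewise H\"older observables \cite{DPZ}, but a dynamically Lipschitz function may have a dense set of discontinuities.

The difficulty is that such a function depends on both the past and the future, whereas the transfer operator acts on a quotient Young tower. The proofs in \cite{P19,DNP,FP} truncate the observables. They then establish smoothing estimates for the twisted transfer operator applied to the truncations, together with estimates on derivatives in the Fourier variable $t$. Finally they multiply out separate Taylor expansions and sort the terms.

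The purpose of this note is to prove \eqref{eq:exp} without these estimates and without this bookkeeping. Let $\rho_n(t)$ be the correlation of two observables of the toral billiard, twisted by the displacement (see \eqref{eq:rho}). We show that
\begin{equation}\label{eq:introrec}
\rho_{n+1}(t)=\lambda_t\,\rho_n(t)+O(\theta^n),\qquad \theta<1,
\end{equation}
uniformly in $t$. No truncation appears in this statement, so its proof may truncate at a depth proportional to $n$ and use only the trivial bound on the norm of the truncation. No derivative appears either. Since the derivatives of $\rho_n$ grow polynomially in $n$, interpolation shows that $\lambda^{-n}\rho_n$ converges in $C^\infty$ near $0$. Hence $C_n(f,g)$ is a single Laplace integral, up to an exponentially small error, and \eqref{eq:exp} is Taylor's formula for an even function of $n^{-1/2}$.

The facts on billiards that we quote are Young's tower and the spectral theorem of Sz\'asz and Varj\'u (Propositions \ref{prop:Y} and \ref{prop:SV}). They are also the starting point of \cite{P19}, and we use no result proved in that paper. Several ingredients of our argument are classical. Twisted operators go back to \cite{Nagaev,GH}. The shift that moves a locally constant observable to the tower is the one used in \cite{Young,PS,P19}. Truncation at a depth proportional to $n$ is the usual way to get exponential mixing for two-sided observables \cite{Bowen,Young}. The reduction to Laplace's method is familiar for abelian covers of smooth systems, see for instance \cite{CLM}, and rescaling is a standard proof of that method. Our contribution is to pass through \eqref{eq:introrec} and interpolation, which we have not seen done for this problem.

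Section \ref{sec:model} describes the billiard and states the results. Section \ref{sec:gen} derives the expansion from \eqref{eq:introrec} for a general $\ZZ^d$-extension. Section \ref{sec:young} proves \eqref{eq:introrec} for the billiard. Sections \ref{sec:finite} and \ref{sec:infinite} conclude in finite and in infinite horizon. The coefficient $c_1$ is computed in Appendix \ref{sec:coeff}, which is not needed for \eqref{eq:exp}.

\section{Statement of the results for the $\ZZ^2$-periodic Sinai billiard}\label{sec:model}

Let $O_1,\dots,O_I$ ($I\ge2$) be bounded convex open subsets of $\RR^2$, whose boundaries are $C^3$ with nowhere vanishing curvature. The obstacles $O_i+\ell$, $\ell\in\ZZ^2$, are assumed to have disjoint closures. A particle moves at unit speed outside them, with elastic reflections. The horizon is \emph{finite} if no line avoids the closed obstacles, and \emph{infinite} otherwise.

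Let $M$ be the set of outgoing unit vectors based on the boundary of an obstacle, and let $T:M\to M$ be the collision map. The cell $\mathcal C_\ell$ consists of the vectors based on $\bigcup_i(\partial O_i+\ell)$. The invariant Liouville measure $\nu$ is normalized by $\nu(\mathcal C_0)=1$. Put $\bar M:=\mathcal C_0$ and $\bar\mu:=\nu_{|\bar M}$. Identifying $M$ with $\bar M\times\ZZ^2$, we have
\begin{equation}\label{eq:skew}
T^n(x,\ell)=(\bar T^nx,\ \ell+S_n(x)),\qquad S_n:=\sum_{j=0}^{n-1}\kappa\circ\bar T^j .
\end{equation}
Here $(\bar M,\bar\mu,\bar T)$ is the toral billiard, which is mixing \cite{Sinai}, and $\kappa:\bar M\to\ZZ^2$ is the change of cell, which is bounded when the horizon is finite. For $n\in\ZZ$, the index of the cell containing $T^nx$ is denoted by $\mathcal I_n(x)$.

Let $\mathcal S_0$ be the set of tangent vectors in $M$. For $x,y\in M$, let $s(x,y)$ be the supremum of the $k\ge0$ for which one connected component of $M\setminus\bigcup_{|j|\le k}T^{-j}\mathcal S_0$ contains both points, with $s(x,y)=0$ if there is no such $k$. Fix $\xi\in(0,1)$. A function $f$ is \emph{dynamically Lipschitz} if
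\[
\|f\|_{(\xi)}:=\|f\|_\infty+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\xi^{s(x,y)}}<\infty .
\]
We write $f_\ell:=f(\cdot,\ell)$ for the restriction of $f$ to $\mathcal C_\ell$, seen as a function on $\bar M$. Thus $\|f_\ell\|_{(\xi)}\le\|f\one_{\mathcal C_\ell}\|_{(\xi)}$.

For two tensors of the same order, $A*B$ is the sum of the products of corresponding entries. The $j$-th differential of a function $F$ is the tensor $F^{(j)}$.

The three theorems below are Theorems 1.1--1.3 of \cite{P19}, up to one numerical constant (Remark \ref{rk:const}). The main one is Theorem \ref{thm:main}.

\subsection{Infinite horizon}
Suppose that the directions of the corridors span $\RR^2$. Then $S_n/\sqrt{n\log n}$ converges in law to a centered Gaussian vector, whose covariance matrix $\Sigma_\infty^2$ is positive definite \cite{SV2}.

\begin{theorem}\label{thm:inf}
In this setting, let $f,g:M\to\CC$ be dynamically Lipschitz, with $\sum_\ell(\|f_\ell\|_\infty+\|g_\ell\|_\infty)<\infty$. Then
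\[
\lim_{n\to\infty}\,(n\log n)\,C_n(f,g)=\frac1{2\pi\sqrt{\det\Sigma_\infty^2}}\int_Mf\,d\nu\int_Mg\,d\nu .
\]
\end{theorem}

\subsection{Finite horizon}
Here $S_n/\sqrt n$ converges in law to a centered Gaussian vector with positive definite covariance matrix $\Sigma^2$ (see \cite{Young,SV1}). Let $\Phi$ be its density, so that $\Phi(0)=(2\pi\sqrt{\det\Sigma^2})^{-1}$, and let $\Sigma^{-2}$ be the inverse of $\Sigma^2$.

\begin{theorem}\label{thm:main}
Let $K\ge1$ be an integer, and let $f,g:M\to\CC$ satisfy
\begin{equation}\label{eq:moment}
\sum_{\ell\in\ZZ^2}(1+|\ell|)^{2K-2}\big(\|f_\ell\|_{(\xi)}+\|g_\ell\|_{(\xi)}\big)<\infty .
\end{equation}
Then the expansion \eqref{eq:exp} holds. Its coefficients are given by \eqref{eq:cm} below, and $c_0(f,g)=\Phi(0)\int_Mf\,d\nu\int_Mg\,d\nu$.
\end{theorem}

The next coefficient governs the decay when $f$ or $g$ has integral zero.

\begin{theorem}\label{thm:c1}
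Assume \eqref{eq:moment} with $K=2$, and write $\nu(f):=\int_Mf\,d\nu$. The following limits, as $n\to+\infty$, exist for $h=f,g$ and $t\in\RR^2$:
\begin{gather*}
\mathfrak B_1^\pm(h):=\lim\nu(h\,\mathcal I_{\pm n}),\qquad
\mathfrak B_2^\pm(h):=\lim\nu\big(h\,(\mathcal I_{\pm n}^{\otimes2}-n\Sigma^2)\big),\\
\mathfrak B_0:=\lim\big(n\Sigma^2-\EE[S_n^{\otimes2}]\big),\\
\Lambda_4*t^{\otimes4}:=\lim\tfrac1n\big(\EE[(t\cdot S_n)^4]-3\,\EE[(t\cdot S_n)^2]^2\big),
\end{gather*}
the last one defining a symmetric tensor $\Lambda_4$. Moreover
\[
c_1(f,g)=\Phi(0)\Big(\tfrac12\,\Sigma^{-2}*\mathfrak A+\tfrac18\,\nu(f)\nu(g)\,(\Sigma^{-2})^{\otimes2}*\Lambda_4\Big),
\]
where
\[
\mathfrak A:=2\,\mathfrak B_1^+(f)\otimes\mathfrak B_1^-(g)-\nu(g)\mathfrak B_2^+(f)-\nu(f)\mathfrak B_2^-(g)-\nu(f)\nu(g)\mathfrak B_0 .
\]
\end{theorem}

\section{General $\ZZ^d$-extensions: from a recurrence to an expansion}\label{sec:gen}

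In this section $(\bar M,\bar\mu,\bar T)$ is any mixing probability preserving system, and $\kappa:\bar M\to\ZZ^d$ is measurable. The map $T$ is defined on $M=\bar M\times\ZZ^d$ by \eqref{eq:skew}, and $\nu$ is the product of $\bar\mu$ and the counting measure. Let $(\V,\|\cdot\|)$ be a normed space of measurable functions on $\bar M$, with $\|\cdot\|_\infty\le\|\cdot\|$. For $u,v\in\V$, define the \emph{twisted correlations}
\begin{equation}\label{eq:rho}
\rho_n(t)=\rho_n(t;u,v):=\EE\big[u\,e^{it\cdot S_n}\,v\circ\bar T^n\big].
\end{equation}
They determine $C_n(f,g)$ through the identities
\begin{gather}
C_n(f,g)=\sum_{\ell,\ell'\in\ZZ^d}\EE\big[f_\ell\,\one_{\{S_n=\ell'-\ell\}}\,g_{\ell'}\circ\bar T^n\big],\label{eq:cells}\\
\EE\big[u\,\one_{\{S_n=\ell\}}\,v\circ\bar T^n\big]=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-it\cdot\ell}\rho_n(t;u,v)\,dt.\label{eq:fourier}
\end{gather}
Constants $C,C_r,c>0$ may change from line to line. They never depend on $n,t,\ell,u,v$.

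\begin{hypothesis}\label{hyp}
There are $\theta\in(0,1)$ and a function $\lambda:[-\pi,\pi]^d\to\CC$, continuous near $0$, with $\lambda_0=1$ and $|\lambda_t|\le e^{-c|t|^2}$, such that
\begin{equation}\label{eq:rec}
|\rho_{n+1}(t;u,v)-\lambda_t\,\rho_n(t;u,v)|\le C\theta^n\|u\|\,\|v\|
\end{equation}
for all $n\ge0$, $t\in[-\pi,\pi]^d$ and $u,v\in\V$.
\end{hypothesis}

Fix a small closed cube $\Omega$ centered at $0$, on which $\lambda$ is continuous and $|\lambda-1|\le1-\theta^{1/4}$. In particular $|\lambda|\ge\theta^{1/4}$ on $\Omega$. If $\lambda$ is $C^\infty$ near $0$, we also take it to be $C^\infty$ on $\Omega$. Fix a smooth function $\chi:\RR^d\to[0,1]$, equal to $1$ near $0$ and supported in the interior of $\Omega$. Products with $\chi$ are extended by $0$.

\begin{proposition}\label{prop:amp}
Assume Hypothesis \ref{hyp}, and let $u,v\in\V$.
\begin{itemize}
\item[(a)] The functions $\lambda^{-n}\rho_n$ converge uniformly on $\Omega$ to a continuous function $B=B(\cdot\,;u,v)$, with $B(0)=\EE[u]\,\EE[v]$. For some $\tau\in(0,1)$ independent of $u,v$,
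\begin{equation}\label{eq:amp}
\sup_{t\in[-\pi,\pi]^d}|\rho_n(t)-\chi(t)B(t)\lambda_t^n|\le C\tau^n\|u\|\,\|v\| .
\end{equation}
\item[(b)] If $\kappa$ is bounded and $\lambda$ is $C^\infty$ near $0$, then for every $r$ the convergence holds in $C^r(\Omega)$, and $\sup_n\|\lambda^{-n}\rho_n\|_{C^r(\Omega)}\le C_r\|u\|\,\|v\|$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\|u\|=\|v\|=1$. On $\Omega$, the increments $e_n:=\lambda^{-n-1}\rho_{n+1}-\lambda^{-n}\rho_n$ satisfy $|e_n|\le C\theta^{3n/4}$, by \eqref{eq:rec}. So $B$ exists and is continuous, and $|\rho_n-\lambda^nB|\le\sum_{j\ge n}|e_j|\le C\theta^{3n/4}$ on $\Omega$. The value of $B(0)$ comes from mixing. Next, iterating \eqref{eq:rec} gives
\[
|\rho_n(t)|\le C(n+1)\max(|\lambda_t|,\theta)^n ,
\]
which is exponentially small, uniformly on the support of $1-\chi$. Since $\rho_n-\chi B\lambda^n=\chi(\rho_n-B\lambda^n)+(1-\chi)\rho_n$, this proves (a).

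For (b), we use the Landau--Kolmogorov inequality on a cube,
\[
\|h\|_{C^r(\Omega)}^2\le C_r\|h\|_{C^0(\Omega)}\|h\|_{C^{2r}(\Omega)}\qquad(h\in C^{2r}(\Omega)),
\]
for which see e.g.\ \cite[Theorem A.5]{Hormander}. As $|S_n|\le Cn$, the derivatives of order $j$ of $\rho_n$ are $O((n+1)^j)$. Those of $\lambda^{-n}$ are $O((n+1)^j\theta^{-n/4})$ on $\Omega$. By Leibniz's rule, $\|e_n\|_{C^{2r}(\Omega)}\le C_r(n+1)^{2r}\theta^{-n/4}$. Therefore
\[
\|e_n\|_{C^r(\Omega)}\le C_r(n+1)^r\theta^{n/4},
\]
and this is summable.
\end{proof}

\begin{theorem}\label{thm:gen}
Assume Hypothesis \ref{hyp}, with $\kappa$ bounded, $\lambda$ of class $C^\infty$ near $0$, and $\lambda^{(1)}_0=0$. Let $r\ge0$ be an integer, and suppose that $\sum_\ell(1+|\ell|)^r(\|f_\ell\|+\|g_\ell\|)<\infty$. Then there is an even function $J\in C^r(\RR)$ such that
\[
C_n(f,g)=n^{-d/2}J(n^{-1/2})+O(\tau^n).
\]
\end{theorem}

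\begin{proof}
By Proposition \ref{prop:amp}(b) and the bound $|\ell-\ell'|\le(1+|\ell|)(1+|\ell'|)$, the series
\begin{equation}\label{eq:a}
a(t):=\sum_{\ell,\ell'}e^{it\cdot(\ell-\ell')}B(t;f_\ell,g_{\ell'})
\end{equation}
converges absolutely in $C^r(\Omega)$. Let $\psi:=-\log\lambda$ on $\Omega$. Combining \eqref{eq:cells}, \eqref{eq:fourier} and \eqref{eq:amp}, we get
\begin{equation}\label{eq:laplace}
C_n(f,g)=\frac1{(2\pi)^d}\int_{\RR^d}(\chi a)(t)\,e^{-n\psi(t)}\,dt+O(\tau^n).
\end{equation}
Both $\psi$ and its gradient vanish at $0$. So, for $\eps\in\RR$ and $s\in\RR^d$ with $\eps s\in\Omega$, the function
\[
q(\eps,s):=\int_0^1(1-x)\,\psi^{(2)}(x\eps s)*s^{\otimes2}\,dx
\]
equals $\eps^{-2}\psi(\eps s)$ when $\eps\ne0$. It is smooth, with $\operatorname{Re}q\ge c|s|^2$ and $|\partial_\eps^jq|\le C_j|s|^{j+2}$. Define
\[
J(\eps):=\frac1{(2\pi)^d}\int_{\RR^d}(\chi a)(\eps s)\,e^{-q(\eps,s)}\,ds ,
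\]
where the integrand is $0$ if $\eps s\notin\Omega$. The integrand is $C^r$ in $\eps$, and its derivatives of order at most $r$ are bounded by $C_r(1+|s|)^{3r}e^{-c|s|^2}$. Hence $J\in C^r(\RR)$. The substitution $s\mapsto-s$ shows that $J$ is even. The substitution $t=s/\sqrt n$ turns the main term of \eqref{eq:laplace} into $n^{-d/2}J(n^{-1/2})$.
\end{proof}

\begin{remark}
The proof also gives the expansion in the mixing local limit theorem, uniformly in $\ell$. Replace $a$ by $B(\cdot\,;u,v)$ and insert a factor $e^{-is\cdot y}$ in the integrand of $J$. The resulting function $J_y$ need not be even, but each of its derivatives is $O(\|u\|\,\|v\|)$ uniformly in $y\in\RR^d$. Taking $y=\ell/\sqrt n$, we obtain for every $N$
\[
\EE\big[u\,\one_{\{S_n=\ell\}}\,v\circ\bar T^n\big]=\sum_{j=0}^{N}\frac{J^{(j)}_{\ell/\sqrt n}(0)}{j!\,n^{(d+j)/2}}+O\Big(\frac{\|u\|\,\|v\|}{n^{(d+N+1)/2}}\Big).
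\]
This can be summed in \eqref{eq:cells} as soon as $\sum_\ell(\|f_\ell\|+\|g_\ell\|)<\infty$.
\end{remark}

\section{Young towers and the recurrence for billiards}\label{sec:young}

We return to the billiard, in either setting of Section \ref{sec:model}. The space $\V$ is now that of dynamically Lipschitz functions on $\bar M$, with $\|\cdot\|=\|\cdot\|_{(\xi)}$. Let $\Z_k^m$ be the partition of $\bar M\setminus\bigcup_{j=k}^m\bar T^{-j}\mathcal S_0$ into connected components. It is countable and covers a set of full measure. The function $\kappa$ is constant on each element of $\Z_0^1$.

We quote two known results, with the tower chosen aperiodic as usual. The first collects properties of the construction of Young \cite{Young}, carried out in infinite horizon by Chernov \cite{Chernov}. See also the appendix of \cite{PS}.

\begin{proposition}[\cite{Young,Chernov}]\label{prop:Y}
There is a probability preserving system $(\tilde M,\tilde\mu,\tilde T)$ with two factor maps, $\tilde\pi$ onto $(\bar M,\bar\mu,\bar T)$ and $\hat\pi$ onto a system $(\hat M,\hat\mu,\hat T)$. There are also a separation time $s_0$ on $\hat M$, infinite on the diagonal, a number $\beta\in(0,1)$ and a Banach space $\B\hookrightarrow L^1(\hat\mu)$, such that:
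\begin{itemize}
\item[(i)] if $s_0(x,y)>k\ge0$, then $\tilde\pi(\hat\pi^{-1}\{x,y\})$ lies in one element of $\Z_0^k$;
\item[(ii)] $\|h\|_\B\le\|h\|_\infty+\sup_{x\ne y}|h(x)-h(y)|\,\beta^{-s_0(x,y)}$ for all $h:\hat M\to\CC$ for which the right hand side is finite.
\end{itemize}
\end{proposition}

Let $w$ be constant on each element of $\Z_0^k$. By (i), we have $w\circ\tilde\pi=\hat w\circ\hat\pi$ for a function $\hat w$ such that $\hat w(x)=\hat w(y)$ whenever $s_0(x,y)>k$. By (ii),
\begin{equation}\label{eq:crude}
\|\hat w\|_\B\le3\beta^{-k}\|w\|_\infty .
\end{equation}
In particular $\hat\kappa$ is defined. Let $P$ be the transfer operator of $\hat T$ with respect to $\hat\mu$, and put $P_th:=P(e^{it\cdot\hat\kappa}h)$.

The second result is due to Sz\'asz and Varj\'u. See also the appendix of \cite{PS} for finite horizon, and \cite[Section 3]{PT} for infinite horizon.

\begin{proposition}[\cite{SV1,SV2}]\label{prop:SV}
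For every small enough $b>0$, there are $\vartheta\in(0,1)$, a continuous function $\lambda$ on $[-b,b]^2$ with $\lambda_0=1$, and rank one operators $\Pi_t$ on $\B$ for $t\in[-b,b]^2$, with the following property. Setting $\lambda_t:=0$ and $\Pi_t:=0$ outside $[-b,b]^2$,
\begin{equation}\label{eq:SV}
\|P_t^n-\lambda_t^n\Pi_t\|_{\B\to L^1(\hat\mu)}\le C\vartheta^n\qquad(n\ge0,\ t\in[-\pi,\pi]^2).
\end{equation}
In finite horizon, $\lambda$ is $C^\infty$ near $0$ and $\lambda_t=1-\frac12\Sigma^2*t^{\otimes2}+O(|t|^3)$. In infinite horizon, $1-\lambda_t\sim\Sigma_\infty^2*t^{\otimes2}\log(1/|t|)$ as $t\to0$.
\end{proposition}

In both cases we fix $b$ so small that $|\lambda_t|\le e^{-c|t|^2}$. We will not need any regularity of $t\mapsto\Pi_t$ or of the remainder in \eqref{eq:SV}.

\begin{proposition}\label{prop:rec}
The billiard satisfies Hypothesis \ref{hyp} with this function $\lambda$.
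\end{proposition}

\begin{proof}
Let $\|u\|=\|v\|=1$ and $j,k\ge0$. On each element of $\Z_{-k}^k$, replace $u$ by one of the values it takes there, and call the result $u_k$. Define $v_k$ likewise. These functions are bounded by $1$ and are within $\xi^k$ of $u$ and $v$ almost everywhere. Hence
\[
|\rho_j(t;u,v)-\rho_j(t;u_k,v_k)|\le2\xi^k .
\]
The functions
\[
U:=e^{-it\cdot S_k}\,u_k\circ\bar T^k,\qquad V:=e^{it\cdot S_k}\,v_k\circ\bar T^k
\]
are bounded by $1$ and constant on each element of $\Z_0^{2k}$. By invariance of $\bar\mu$ under $\bar T^k$ and the identity $S_j\circ\bar T^k=S_j+S_k\circ\bar T^j-S_k$,
\[
\rho_j(t;u_k,v_k)=\EE\big[U\,e^{it\cdot S_j}\,V\circ\bar T^j\big]=\hE\big[\hat V\,P_t^j\hat U\big].
\]
So \eqref{eq:crude} and \eqref{eq:SV} give
\[
\big|\rho_j(t;u,v)-\lambda_t^j\,\hE[\hat V\,\Pi_t\hat U]\big|\le C\big(\xi^k+\beta^{-2k}\vartheta^j\big).
\]
Choose $\alpha>0$ such that $\beta^{-2\alpha}\vartheta<1$, and set $\theta:=\max(\xi^\alpha,\beta^{-2\alpha}\vartheta)$. With $k=\lfloor\alpha n\rfloor$, we obtain
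\begin{equation}\label{eq:key}
\rho_j(t;u,v)=\lambda_t^j\,\hE[\hat V\,\Pi_t\hat U]+O(\theta^n)\qquad\text{for } j=n \text{ and } j=n+1 .
\end{equation}
The functions $\hat U$ and $\hat V$ are the same for both values of $j$. The main terms therefore cancel in $\rho_{n+1}-\lambda_t\rho_n$, which proves \eqref{eq:rec}.
\end{proof}

\section{Proof of the expansion in the finite horizon case}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:SV} and \ref{prop:rec}, Theorem \ref{thm:gen} applies with $d=2$ and $r=2K-2$. Since $J$ is even and of class $C^{2K-2}$, Taylor's formula reads
\[
J(\eps)=\sum_{m=0}^{K-1}\frac{J^{(2m)}(0)}{(2m)!}\,\eps^{2m}+o(\eps^{2K-2}).
\]
Taking $\eps=n^{-1/2}$ and dividing by $n$ gives \eqref{eq:exp}, with
\begin{equation}\label{eq:cm}
c_m(f,g)=\frac1{4\pi^2\,(2m)!}\int_{\RR^2}\partial_\eps^{2m}\Big(a(\eps s)\,e^{-q(\eps,s)}\Big)_{|\eps=0}\,ds .
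\end{equation}
Finally $q(0,s)=\frac12\Sigma^2*s^{\otimes2}$ and $a(0)=\int_Mf\,d\nu\int_Mg\,d\nu$, which yields $c_0$.
\end{proof}

\section{Proof of the first order result in the infinite horizon case}\label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $\mathfrak a_n:=\sqrt{n\log n}$ and $G_n(s):=\chi(s/\mathfrak a_n)\lambda_{s/\mathfrak a_n}^n$. By Proposition \ref{prop:SV}, $G_n(s)\to\exp(-\frac12\Sigma_\infty^2*s^{\otimes2})$ pointwise.

This convergence also holds in $L^1(\RR^2)$. Indeed, $|\lambda_t|\le e^{-c|t|^2\log(1/|t|)}$ near $0$. For large $n$ and $|s|\le\sqrt{\mathfrak a_n}$, we have $\log(\mathfrak a_n/|s|)\ge\frac14\log n$, so $|G_n(s)|\le e^{-c|s|^2/4}$. The integral of $|G_n|$ over $|s|>\sqrt{\mathfrak a_n}$ is at most $C\mathfrak a_n^2e^{-cn/\mathfrak a_n}$, which tends to $0$.

Let $u,v\in\V$. By \eqref{eq:fourier} and \eqref{eq:amp}, uniformly in $\ell$,
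\[
\mathfrak a_n^2\,\EE\big[u\,\one_{\{S_n=\ell\}}\,v\circ\bar T^n\big]=\frac1{4\pi^2}\int_{\mathfrak a_n\Omega}e^{-is\cdot\ell/\mathfrak a_n}B(s/\mathfrak a_n)\,G_n(s)\,ds+o(1).
\]
Since $B$ is bounded and continuous, for fixed $\ell$ this tends to $\EE[u]\EE[v]/(2\pi\sqrt{\det\Sigma_\infty^2})$. Taking $u=v=1$, we also get $\mathfrak a_n^2\,\bar\mu(S_n=\ell)\le C$ for all $n$ and $\ell$. So after multiplication by $\mathfrak a_n^2$, each term of \eqref{eq:cells} converges and is bounded by $C\|f_\ell\|_\infty\|g_{\ell'}\|_\infty$. Dominated convergence concludes the proof.
\end{proof}

\appendix
\section{Finite horizon: the coefficient $c_1$}\label{sec:coeff}

\begin{proof}[Proof of Theorem \ref{thm:c1}]
By \eqref{eq:cm}, it is enough to expand $a$ to order $2$ and $\log\lambda$ to order $4$.

\emph{The amplitude.} Let $u,v\in\V$ and $t\in\Omega$. In \eqref{eq:key}, $\hat U$ does not depend on $v$, $\hat V$ does not depend on $u$, and $\Pi_t$ has rank one. So the bounded matrix
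\[
\begin{pmatrix}\rho_n(t;u,v)&\rho_n(t;u,1)\\ \rho_n(t;1,v)&\rho_n(t;1,1)\end{pmatrix}
\]
is within $O(\theta^n)$ of a matrix of rank at most one, and its determinant is $O(\theta^n)$. Divide by $\lambda_t^{2n}$, whose modulus is at least $\theta^{n/2}$, and let $n\to\infty$. This gives
\[
B(t;u,v)\,B(t;1,1)=B(t;u,1)\,B(t;1,v).
\]
Summing as in \eqref{eq:a}, we get $a=a^+a^-/a^0$ near $0$, where
\begin{align*}
a^+(t)&:=\sum_\ell e^{it\cdot\ell}B(t;f_\ell,1)=\lim\lambda_t^{-n}\,\nu\big(f\,e^{it\cdot\mathcal I_n}\big),\\
a^-(t)&:=\sum_\ell e^{-it\cdot\ell}B(t;1,g_\ell)=\lim\lambda_t^{-n}\,\nu\big(g\,e^{-it\cdot\mathcal I_{-n}}\big),\\
a^0(t)&:=B(t;1,1)=\lim\lambda_t^{-n}\,\EE\big[e^{it\cdot S_n}\big].
\end{align*}
By Proposition \ref{prop:amp}(b) and \eqref{eq:moment}, these limits hold in $C^2(\Omega)$. Now $\lambda_t^{-n}=1+\frac n2\Sigma^2*t^{\otimes2}+O(|t|^3)$ for fixed $n$. Also $S_n$ and $-S_n$ have the same law: the reflection $\iota$ of the velocity in the normal preserves $\bar\mu$ and conjugates $T$ to $T^{-1}$, whence $S_n\circ\iota=-S_n\circ\bar T^{-n}$. So the limits $\mathfrak B^\pm_1,\mathfrak B_2^\pm,\mathfrak B_0$ exist, and
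\begin{align*}
a^+(t)&=\nu(f)+i\,\mathfrak B_1^+(f)\cdot t-\tfrac12\mathfrak B_2^+(f)*t^{\otimes2}+o(|t|^2),\\
a^-(t)&=\nu(g)-i\,\mathfrak B_1^-(g)\cdot t-\tfrac12\mathfrak B_2^-(g)*t^{\otimes2}+o(|t|^2),\\
a^0(t)&=1+\tfrac12\mathfrak B_0*t^{\otimes2}+o(|t|^2).
\end{align*}
The quadratic term of $a$ is therefore $\frac12\mathfrak A*t^{\otimes2}$.

\emph{The phase.} By Proposition \ref{prop:amp}(b), $\log\EE[e^{it\cdot S_n}]-n\log\lambda_t$ converges in $C^4$ near $0$. Hence the $j$-th differential of $\log\lambda$ at $0$, for $j\le4$, is $i^j$ times the limit of the $j$-th cumulant of $S_n$ divided by $n$. Odd cumulants vanish by symmetry. Thus $\Lambda_4$ exists and, for fixed $s$,
\[
q(\eps,s)=\tfrac12\Sigma^2*s^{\otimes2}-\tfrac{\eps^2}{24}\Lambda_4*s^{\otimes4}+o(\eps^2).
\]

Let $Z$ be a centered Gaussian vector with covariance matrix $\Sigma^{-2}$. Formula \eqref{eq:cm} becomes
\[
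c_1(f,g)=\Phi(0)\,\mathbb E\Big[\tfrac12\mathfrak A*Z^{\otimes2}+\tfrac1{24}\nu(f)\nu(g)\,\Lambda_4*Z^{\otimes4}\Big].
\]
We conclude with $\mathbb E[Z^{\otimes2}]=\Sigma^{-2}$ and Wick's formula $\mathbb E[\Lambda_4*Z^{\otimes4}]=3\,(\Sigma^{-2})^{\otimes2}*\Lambda_4$.
\end{proof}

\begin{remark}\label{rk:const}
Since $\EE[S_n^{\otimes2}]=n\Sigma^2-\mathfrak B_0+o(1)$, our $\Lambda_4$ is the symmetrization of the tensor with the same name in \cite{P19}. In the arXiv version of \cite[Theorem 1.3]{P19}, the term containing it has the factor $1/4!$. We find $3/4!$, because of the three pairings in Wick's formula. This term vanishes when $f$ or $g$ has integral zero.
\end{remark}

\end{document}
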